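\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\lpt}{\mathrm{lpt}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\renewcommand{\emptyset}{\varnothing}

\title{Logarithmic Longest Path and Cycle Transversals in Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the longest paths of a connected $n$-vertex chordal graph can all be met by at most $8\log_2 n+4$ vertices. This simplifies and strengthens the $O(\log^2 n)$ bound of Long, Milans, and Wigal. The same key lemma gives their bound for longest cycles in $2$-connected chordal graphs, with a smaller constant.
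\end{abstract}

\section{Introduction}

Any two longest paths in a connected graph meet, and Gallai~\cite{G68} asked whether a single vertex must lie on all of them. Walther~\cite{W69} found a counterexample. One may instead look for a small \emph{longest path transversal}, that is, a set of vertices meeting every longest path. The least size of such a set in $G$ is written $\lpt(G)$. Gr\"unbaum~\cite{G74} showed that $\lpt(G)$ can be $3$ for connected $G$, while Norin, Steiner, Thomass\'e, and Wollan~\cite{NSTW25} proved that $\lpt(G)\le\sqrt{8n}$ for all connected $n$-vertex graphs. See~\cite{NRW26} for a recent account.

A graph is \emph{chordal} if it has no induced cycle on four or more vertices. One vertex suffices for connected split graphs~\cite{KP90} and connected interval graphs~\cite{BGLS04}, and Balister, Gy\H{o}ri, Lehel, and Schelp~\cite{BGLS04} raised the question for all connected chordal graphs. Bounds linear in the clique number appear in~\cite{RS14,CFGGL20,HP23}. In terms of the number of vertices, the best bound we know of is due to Long, Milans, and Wigal~\cite{LMW24}, who proved that $\lpt(G)\le 4\lg^2 n+O(\log n)$, where $\lg=\log_2$. Our main result implies theirs and saves a logarithmic factor.

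\begin{theorem*}[See Theorem~\ref{thm:lpt}]
Every connected chordal graph $G$ on $n$ vertices satisfies $\lpt(G)\le 8\lg n+4$.
\end{theorem*}

Let $\lct(G)$ be the least number of vertices needed to meet every longest cycle of $G$. It is also shown in~\cite{LMW24} that $\lct(G)\le 4(1+\floor{\lg n})$ when $G$ is chordal and $2$-connected. We recover this bound along the way.

\begin{theorem*}[See Theorem~\ref{thm:lct}]
Every $2$-connected chordal graph $G$ on $n$ vertices satisfies $\lct(G)\le 3\floor{\lg n}+4$.
\end{theorem*}

The general plan comes from~\cite{LMW24}: spend a few vertices to force the remaining paths into a part of the graph half as large, and repeat. So do the two exchange arguments, which replace a segment of a path by a longest detour or by a longest tail \cite[Lemmas~3.4 and~4.3, Proposition~5.4]{LMW24}. That paper carries out the plan in a tree representation. It tracks the ``cores'' of the paths, finds the vertices needed for each detour by Menger's Theorem, and, for paths, runs one recursion inside another.

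Two observations remove this machinery. First, if we try \emph{every} vertex on the boundary of the current part, then two of the resulting smaller parts are disjoint, so one of them is at most half as large. Second, the paths that enter the current part from outside and never leave it all share a vertex, so they need no recursion of their own. The resulting proof for paths uses nothing beyond the definition of a chordal graph and the fact that two longest paths meet.

Section~\ref{sec:prelim} collects the preliminaries. Section~\ref{sec:LCT} proves the halving lemma and applies it to cycles, and Section~\ref{sec:LPT} applies it to paths. Section~\ref{sec:conclusion} lists two open problems. For the path theorem, the reader needs only Lemmas~\ref{lem:disjoint}, \ref{lem:meet}(a), and~\ref{lem:halve} together with Section~\ref{sec:LPT}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $|H|$ is the number of vertices of $H$. We identify a component with its vertex set. A \emph{transversal} of a family of subgraphs is a set of vertices meeting each member. We write $N(w)$ for the set of neighbors of a vertex $w$, and $N[w]=N(w)\cup\{w\}$. For $D\subseteq V(G)$, we write $N(D)$ for the set of vertices outside $D$ that have a neighbor in $D$. We call $D$ a \emph{region} if $N(D)$ is a clique, possibly empty. A region need not be connected, and $\emptyset$ is a region.

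The first conclusion of the next lemma is classical~\cite{D61,LB62}. The second uses a minimal-component argument of the kind familiar from proofs that chordal graphs have simplicial vertices or balanced clique separators~\cite{GRE84}.

\begin{lemma}\label{lem:disjoint}
Let $W$ be a nonempty set of vertices in a chordal graph $G$. For each $w\in W$, let $Y_w$ be a component of $G-N[w]$ that has a neighbor in $W$. Then every $Y_w$ is a region, and $Y_u\cap Y_w=\emptyset$ for some $u,w\in W$.
\end{lemma}
\begin{proof}
We have $N(Y_w)\subseteq N(w)$. If distinct $a,b\in N(Y_w)$ were nonadjacent, then $w$ and a shortest $ab$-path with interior in $Y_w$ would form an induced cycle on at least four vertices. So $Y_w$ is a region.

Choose $w\in W$ with $|Y_w|$ minimum, and choose $u\in W\cap N(Y_w)$. The clique $N(Y_w)$ lies in $N[u]$, so the connected set $Y_u$ avoids $N(Y_w)$. Hence $Y_u$ is either disjoint from $Y_w$ or contained in $Y_w$. Containment would be proper, because $Y_w$ contains a neighbor of $u$, and this would contradict the choice of $w$.
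\end{proof}

The remaining two facts are well known, and we include their proofs.

\begin{lemma}\label{lem:meet}
\textup{(a)} In a connected graph, any two longest paths share a vertex. \textup{(b)} In a $2$-connected graph, any two longest cycles share at least two vertices.
\end{lemma}
\begin{proof}
(a) Given two disjoint longest paths, take a shortest path joining them. It divides each into two parts, and together with the longer part of each it forms a longer path.

(b) Suppose that longest cycles $C$ and $C'$ share at most one vertex. We choose two disjoint paths from $C$ to $C'$ with no interior vertex in $C\cup C'$. If the cycles are disjoint, these exist by Menger's Theorem. If they share a vertex $z$, take the one-vertex path $z$ and a shortest path from $C-z$ to $C'-z$ avoiding $z$. The two paths divide each cycle into two arcs, and together with the longer arc of each they form a longer cycle.
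\end{proof}

The following proposition is needed only for cycles. The argument was applied to longest paths in~\cite{BGLS04}; see also~\cite{RS14}.

\begin{proposition}\label{prop:helly}
Let $\FF$ be a family of nonempty connected subgraphs of a chordal graph $G$, any two of which share a vertex or are joined by an edge. Then some clique of $G$ is a transversal of $\FF$.
\end{proposition}
\begin{proof}
By Gavril's theorem~\cite{Gav74}, there are subtrees $T_v$ of a tree $T$, one for each $v\in V(G)$, such that distinct vertices are adjacent exactly when their subtrees meet. For $F\in\FF$, the union of the $T_v$ with $v\in V(F)$ is a subtree of $T$, and any two of these unions meet. Pairwise intersecting subtrees of a tree have a common node $x$ (the Helly property; see~\cite{Gol04}). The clique $\{v: x\in V(T_v)\}$ is then a transversal.
\end{proof}

\section{Longest Cycle Transversals}\label{sec:LCT}

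We say that a path or cycle \emph{traverses} a set $D$ if it has a subpath on at least three vertices whose interior vertices are in $D$ and whose two endpoints are not. Our key lemma treats paths and cycles together.

\begin{lemma}\label{lem:halve}
Let $D$ be a region in a chordal graph $G$. There are a set $A$ of at most three vertices and a region $Y\subseteq D$ with $|Y|\le |D|/2$ such that every longest path or longest cycle of $G$ that traverses $D$ meets $A\cup Y$.
\end{lemma}
\begin{proof}
Let $\HH$ be the family of longest paths and longest cycles that traverse $D$, and let $S$ be the clique $N(D)$. If $\HH$ has a transversal of size at most $1$, use it as $A$ and take $Y=\emptyset$. So we may assume that $S\ne\emptyset$ and that each vertex is avoided by some member of $\HH$.

For $w\in S$, a \emph{$w$-ear} is a path on at least three vertices that starts in $S-\{w\}$, ends in $N(w)$, and has its interior in $D-N(w)$. Note that a $w$-ear avoids $w$.

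We claim that every $H\in\HH$ avoiding $w$ contains a $w$-ear. Take a subpath $v_0v_1\ldots v_m$ of $H$ showing that $H$ traverses $D$. Both $v_0$ and $v_m$ lie in $S-\{w\}$, and hence in $N(w)$. Also $v_1\notin N(w)$, since otherwise we could lengthen $H$ by inserting $w$ between $v_0$ and $v_1$. So $v_0\ldots v_j$ is a $w$-ear, where $j$ is the least positive index with $v_j\in N(w)$.

In particular, for each $w\in S$ we may choose a longest $w$-ear $R_w$. Let $Y_w$ be the component of $G-N[w]$ containing its interior. The set $Y_w$ is connected, meets $D$, and avoids $N(D)\subseteq N[w]$, so $Y_w\subseteq D$. It has a neighbor in $S$, namely the first vertex of $R_w$. By Lemma~\ref{lem:disjoint} with $W=S$, these sets are regions and two of them are disjoint. We may therefore fix $w\in S$ with $|Y_w|\le |D|/2$. Let $Y=Y_w$, and let $A$ consist of $w$ and the endpoints of $R_w$.

Suppose that some $H\in\HH$ avoids $A\cup Y$, so that $H$ avoids both $w$ and $R_w$. By the claim, $H$ contains a $w$-ear $R$, say from $a$ to $b$. Since $S$ is a clique, $a$ is adjacent to the first vertex of $R_w$. Replacing $R$ in $H$ by the path $aR_w\,wb$ gives a longer path or cycle, because $|R_w|\ge |R|$. This is a contradiction.
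\end{proof}

To bound $\lct(G)$, we iterate the lemma, starting from the complement of a suitable clique.

\begin{theorem}\label{thm:lct}
Every $2$-connected chordal graph $G$ on $n$ vertices satisfies $\lct(G)\le 3\floor{\lg n}+4$.
\end{theorem}
\begin{proof}
We first show by induction on $k\ge0$ that if $D$ is a region with $|D|<2^k$, then the longest cycles that meet $D$ and have at least two vertices outside $D$ have a transversal of size at most $3k$. For $k=0$ there are no such cycles. For $k\ge1$, take $A$ and $Y$ from Lemma~\ref{lem:halve}. Each of the cycles in question traverses $D$. If it avoids $A$, then it meets $Y$ and has at least two vertices outside $Y$. Since $|Y|<2^{k-1}$, a further $3(k-1)$ vertices suffice.

Now let $\FF$ consist of all paths $C-v$, where $C$ is a longest cycle and $v\in V(C)$. Given $C-v$ and $C'-v'$ in $\FF$, Lemma~\ref{lem:meet}(b) provides a vertex of $C-v$ that lies on $C'$. This vertex belongs to $C'-v'$ or has a neighbor there. By Proposition~\ref{prop:helly}, some clique $K$ is a transversal of $\FF$, which means that every longest cycle has at least two vertices in $K$.

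Fix $x\in K$, and let $D$ be the region $V(G)-K$. A longest cycle avoiding $x$ meets $D$, as otherwise $x$ could be inserted into it. Applying the first paragraph with $k=1+\floor{\lg n}$ and adding $x$ gives $\lct(G)\le 3k+1$.
\end{proof}

\section{Longest Path Transversals}\label{sec:LPT}

A path may enter a region and end there without traversing it. One extra vertex per step deals with this possibility, provided that the other endpoint lies outside the region.

\begin{lemma}\label{lem:iterate}
Let $k\ge0$ be an integer, and let $D$ be a region in a chordal graph $G$ with $|D|<2^k$. The longest paths of $G$ that meet $D$ and have an endpoint outside $D$ have a transversal of size at most $4k$.
\end{lemma}
\begin{proof}
We use induction on $k$. Let $\PP$ be the family in question. We may assume that $\PP\neq\emptyset$, so $k\ge1$ and $N(D)\ne\emptyset$. Let $Q$ be longest among the paths that start in $N(D)$ and have all other vertices in $D$, and let $q$ be its first vertex.

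We claim that every $P\in\PP$ avoiding $q$ traverses $D$. If not, we can write $P=v_1\ldots v_m$ with $v_1,\ldots,v_i\notin D$ and $v_{i+1},\ldots,v_m\in D$, where $1\le i<m$. Then $v_i\in N(D)$, so $v_i$ is adjacent to $q$, and $|Q|\ge m-i+1$ by the choice of $Q$. Thus $v_1\ldots v_iQ$ is a path longer than $P$, a contradiction.

Take $A$ and $Y$ from Lemma~\ref{lem:halve}. Every path in $\PP$ that avoids $A\cup\{q\}$ meets $Y$ and has an endpoint outside $Y$. Since $|Y|<2^{k-1}$, a further $4(k-1)$ vertices meet all such paths.
\end{proof}

No path has both endpoints in each of two disjoint sets. It is therefore enough to find two disjoint regions that, with a few extra vertices, each meet all longest paths. The next lemma supplies the candidates.

\begin{lemma}\label{lem:start}
Let $w$ be a vertex of a connected graph $G$ with $|G|\ge2$. There are a vertex $q$ and a set $Y$, either empty or a component of $G-N[w]$, such that $Y\cup\{w,q\}$ is a longest path transversal.
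\end{lemma}
\begin{proof}
If some longest path avoids $N[w]$, then by Lemma~\ref{lem:meet}(a) the component $Y$ of $G-N[w]$ containing it is already a transversal, and any $q$ will do. So assume that every longest path meets $N[w]$. Let $Q$ be longest among the paths that start in $N(w)$ and have all other vertices outside $N[w]$. Let $q$ be its first vertex, and let $Y$ be the component of $G-N[w]$ containing $Q-q$, with $Y=\emptyset$ if $|Q|=1$.

Suppose that a longest path $v_1\ldots v_m$ avoids $Y\cup\{w,q\}$, and let $v_i$ be its last vertex in $N(w)$. Then $|Q|\ge m-i+1$ by the choice of $Q$, so $v_1\ldots v_i\,wQ$ is a longer path, a contradiction.
\end{proof}

\begin{theorem}\label{thm:lpt}
Every connected chordal graph $G$ on $n$ vertices satisfies $\lpt(G)\le 8\lg n+4$.
\end{theorem}
\begin{proof}
We may assume $n\ge2$. For each vertex $w$, take $q_w$ and $Y_w$ from Lemma~\ref{lem:start}. If some $Y_w$ is empty, then $\lpt(G)\le2$. Otherwise each $Y_w$ has a neighbor, since $G$ is connected, and Lemma~\ref{lem:disjoint} with $W=V(G)$ gives disjoint regions $Y_u$ and $Y_w$.

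A longest path that avoids $\{u,q_u,w,q_w\}$ meets both $Y_u$ and $Y_w$, and it has an endpoint outside at least one of them. Apply Lemma~\ref{lem:iterate} to each of the two regions. Since $|Y_u|\,|Y_w|\le n^2/4$, we obtain
\[
\lpt(G)\le 4+4(1+\lg|Y_u|)+4(1+\lg|Y_w|)\le 8\lg n+4. \qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The logarithm in our bounds arises only because the vertices chosen at every halving step are kept. We do not know whether all but boundedly many can be discarded, and our argument leaves the following questions unanswered.

\begin{problem}[Long--Milans--Wigal~\cite{LMW24}]
Is $\lpt$ bounded by an absolute constant on connected chordal graphs? Is $\lct$ bounded by an absolute constant on $2$-connected chordal graphs?
\end{problem}

\begin{problem}[Balister--Gy\H{o}ri--Lehel--Schelp~\cite{BGLS04}]
Does every connected chordal graph have a vertex that lies on all of its longest paths?
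\end{problem}

\end{document}
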